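# Scaled random walks and irregular diffusions: a sharp convergence criterion and rates beyond 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ankirchner, Kruse and Urusov approximate a one-dimensional diffusion by random walks with a state-dependent scale factor. We give a necessary and sufficient condition for their functional limit theorem, valid for every speed measure and every centred increment law. We also improve the known Wasserstein-1 convergence rate, without assuming any regularity of the coefficient. The exponent rises from $1/4$ to $1/3-\varepsilon$ on path space, and to $1/2-\varepsilon$ at fixed times. The exponent $1/2$ is optimal.

## 1. Setting and previous results

Let $I=(l,r)$ be an interval containing $0$, with closure $\bar I$ in $\mathbb R$. Let $m$ be a measure on $I$ with $0<m([x,y])<\infty$ for all $x<y$ in $I$. Let $M$ be the diffusion in natural scale with speed measure $m$, started at $0$ and absorbed at accessible endpoints. The equation $dM=\eta(M)\,dW$ under the Engelbert–Schmidt conditions is the case $m(dx)=2\eta(x)^{-2}dx$. Atoms and singular parts of $m$ are allowed.

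Put
$$q(x)=\int_{(0,r)}(x-z)^+\,m(dz)+\int_{(l,0]}(z-x)^+\,m(dz)\qquad(x\in\bar I),$$
and $q=\infty$ outside $\bar I$. Let $X,X_1,X_2,\dots$ be i.i.d. with a centred law $\mu\ne\delta_0$, and set
$$G_y(a)=E\,q(y+aX)-q(y),\qquad y\in I,\ a\ge0 .$$

Throughout, $h=1/N$ with $N\to\infty$. A *scale factor* is a Borel function $a_h:\bar I\to[0,\infty)$ that vanishes at finite endpoints and satisfies $G_y(a_h(y))<\infty$ on $I$. It defines the walk
$$Y_0=0,\qquad Y_{k+1}=Y_k+a_h(Y_k)X_{k+1}.$$
Let $Y^h$ be the piecewise linear path with $Y^h_{kh}=Y_k$. The *canonical* scale factor of [1] is
$$\hat a_h(y)=\sup\{a\ge0:G_y(a)\le h\}.$$
Following [2], we also consider approximate calibrations:

**(A)** $G_y(a_h(y))/h\to1$ locally uniformly on $I$.

To my knowledge, the best previous results are the following.

* **General increments.** For SDEs, [1] proves $Y^h\Rightarrow M$ for the canonical walks if $|\eta|$ and $1/|\eta|$ are bounded, or if they are locally bounded and $\mu$ has compact support. It also treats a one-sided combination of these cases. Further conditions are imposed at finite endpoints.
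* **General speed measures.** In [2], convergence is proved for every $m$ under (A), but only for coin tossing, $P(X=\pm1)=1/2$. The introduction of [3] points out that no such theorem is available for Gaussian increments.
* **Rates.** For coin tossing, under conditions (C) and (A$_\lambda$) below, [3] proves the exponent $\min(1/4,\lambda/2)$ at fixed times and any smaller exponent on path space. These results hold in every Wasserstein distance $\mathcal W_p$. The grid scheme of [4] also has exponents below $1/4$, in terms of its time scale.

Faster path-space rates are known for Brownian motion [7] and for the Gaussian Euler scheme with smooth coefficients [6]. The recent couplings in [5] require Hölder continuous, uniformly elliptic coefficients and increments with smooth densities. These results do not cover measurable $\eta$ or singular $m$.

## 2. New results

Define
$$\Lambda(a)=E\big[q(aX);\,|aX|>1\big],\qquad V(a)=E\big[(aX)^2\wedge1\big].$$
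Below, $\Rightarrow$ denotes convergence in law in $C[0,\infty)$.

**Theorem 1.** *For every $m$ and every centred $\mu\neq\delta_0$, the following are equivalent.*

1. *The canonical walks satisfy $Y^h\Rightarrow M$.*
2. *$Y^h\Rightarrow M$ for some family of scale factors satisfying (A).*
3. *The following tail condition holds:*
$$\Lambda(a)=o(V(a))\quad\text{as }a\downarrow0.\tag{L}$$

*If they hold, then $Y^h\Rightarrow M$ for every family satisfying (A).*

Thus local regularity of $m$ plays no role in convergence.

**Corollary 2.**

(a) *If $\mu$ has compact support, (L) holds for every $m$.*

(b) *If $I=\mathbb R$ and $X$ is standard Gaussian, (L) holds if and only if $Eq(aX)<\infty$ for some $a>0$, that is, if and only if the canonical walk moves at all.*

(c) *Suppose that $EX^2<\infty$ and that, on each half-line, either $\operatorname{supp}\mu$ is bounded or $q(x)=O(x^2)$ at infinity. Then (L) holds.*

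(d) *Condition (L) forces $\mu$ to lie in the domain of attraction of the normal law. If $I=\mathbb R$ and $m(\mathbb R)<\infty$, the converse holds, even when $EX^2=\infty$.*

Parts (a) and (c) contain the convergence theorems of [1] and the main theorem of [2]. Part (b) settles the Gaussian case. Part (d) shows that compact support cannot simply be deleted from [1]. For $\eta(x)=1+x^2$ and symmetric stable $\mu$ of index in $(1,2)$, the canonical walks satisfy $G_y(\hat a_h(y))=h$ everywhere but do not converge to $M$.

For rates we use three assumptions, where $\lambda>0$.

**(C)** $m(dx)\ge c\,(1+x^2)^{-1}dx$ on $I$, for some $c>0$.

**(A$_\lambda$)** There is a constant $C$ such that, for small $h$ and every $y\in I$, one of the following holds:

* $|G_y(a_h(y))-h|\le Ch^{1+\lambda}$;
* $G_y(a_h(y))\le h$, and $y+a_h(y)X$ is an endpoint of $I$ with positive probability.

**(M)** One of the following holds:

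* **(M1)** $\mu$ has compact support, with atoms at both of its extreme points;
* **(M2)** $\mu$ has all moments, $I=\mathbb R$, and $c\,dx\le m(dx)\le C\,dx$ for some $0<c\le C<\infty$.

For an SDE, (C) says only that $\eta$ grows at most linearly. Coin tossing satisfies (M1), so the hypotheses of [3] imply ours. Under (M), the canonical scale factors satisfy (A$_\lambda$) for every $\lambda$; see Section 5.

**Theorem 3.** *Assume (C), (A$_\lambda$) and (M). For all $T,\varepsilon>0$ there is a constant $C$ such that, for small $h$,*
$$\sup_{t\le T}\mathcal W_1\big(\operatorname{Law}Y^h_t,\operatorname{Law}M_t\big)\le C\,h^{\min(1/2,\lambda)-\varepsilon},\tag{1}$$
*and, on $C[0,T]$ with the supremum norm,*
$$\mathcal W_1\big(\operatorname{Law}Y^h,\operatorname{Law}M\big)\le C\,h^{\min(1/3,\lambda)-\varepsilon}.\tag{2}$$

Both exponents improve on $\min(1/4,\lambda/2)$ for every $\lambda$. The exponent in (1) is optimal for every $\lambda$, and the exponent in (2) is optimal for $\lambda\le1/3$; see Section 8. I do not know whether $1/3$ is optimal for the canonical walks, and no path-space improvement is claimed for $p>1$.

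The exponent $1/4$ arises from comparing an embedded walk $M_{\tau_k}$ with $M_{kh}$ on the same path. To prove (2), we use that comparison only to remove the fast fluctuations of the clock $\tau_k$. The remaining clock is predictable and has speed close to one. We remove it by comparing laws, one dyadic time scale at a time.

## 3. Preliminaries

The function $q$ is convex and lower semicontinuous, is finite on $I$, and vanishes only at $0$. Hence
$$1+|x|\le Cq(x)\qquad(|x|\ge1).\tag{3}$$
Put $q_y(s)=q(y+s)-q(y)-q'_+(y)s\ge0$, so that $G_y(a)=Eq_y(aX)$. The function $G_y$ is convex, nondecreasing and left-continuous. In particular $G_y(\hat a_h(y))\le h$.

We use the following standard facts; see [8] and [9, VII.3].

* $M$ is a continuous local martingale. The process $q(M_t)-t$, stopped on leaving a compact subinterval of $I$, is a martingale. By Fatou's lemma, $Eq(M_t)\le t$.
* Under (C), the occupation formula gives $d\langle M\rangle_t\le(2/c)(1+M_t^2)\,dt$.
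* Let $\alpha<y<\beta$ with $q(\alpha),q(\beta)<\infty$. The exit time $H$ from $(\alpha,\beta)$ satisfies
$$E_yH=\frac{(\beta-y)q(\alpha)+(y-\alpha)q(\beta)}{\beta-\alpha}-q(y)\le(\beta-\alpha)\,m((\alpha,\beta)).\tag{4}$$
Kac's moment formula gives, for integers $p\ge1$,
$$E_yH^p\le p!\,E_yH\,\big(\sup\nolimits_xE_xH\big)^{p-1}.\tag{5}$$

**The embedding.** We use Skorokhod's randomized two-point embedding [10, Chapter 14]. Let $c_\mu=EX^+$. Let $(\xi_k,\zeta_k)_{k\ge0}$ be i.i.d., independent of $M$, with law
$$\mu(\{0\})\delta_{(0,0)}+c_\mu^{-1}(v-u)1_{\{u<0<v\}}\,\mu(du)\mu(dv).$$
Averaging the centred law on $\{\xi_k,\zeta_k\}$ gives $\mu$.

Set $\tau_0=0$. Given $\tau_k$, put $Y_k=M_{\tau_k}$ and $a_k=a_h(Y_k)$. Let $\tau_{k+1}=\tau_k+\rho_k$ be the first time from $\tau_k$ on at which $M$ lies outside $(Y_k+a_k\xi_k,\,Y_k+a_k\zeta_k)$. Then $(Y_k)$ has the law of the walk.

Let $(\mathcal F_t)$ be the usual filtration of $M$, enlarged at time $0$ by all the pairs. The $\tau_k$ are stopping times for it, and $M$ is strong Markov with respect to it. Let $\mathcal G_k$ be generated by $\tau_1,\dots,\tau_k$, the path $M_{\cdot\wedge\tau_k}$, and the pairs of index less than $k$. By (4),
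$$E[\rho_k\mid\mathcal G_k]=G_{Y_k}(a_k)\quad\text{on }\{Y_k\in I\}.\tag{6}$$

## 4. Proof of Theorem 1

### 4.1 Sufficiency of (L)

Assume (L). Fix $T>0$ and $K=[\alpha,\beta]\subset I$ with $\alpha<0<\beta$. Fix a compact neighbourhood $K'\subset I$ of $K$, and let $\varepsilon>0$ be so small that $K+[-\varepsilon,\varepsilon]\subset K'$.

**Step 1: calibration.** Put $\kappa=1+(1+\max_K|y|)/\varepsilon$. If $y\in K$ and $|s|>\varepsilon$, then $|\kappa s|>1$ and $y+s$ lies between $y$ and $\kappa s$. Convexity and (3) give $q_y(s)\le C_\varepsilon q(\kappa s)$. Therefore
$$E[q_y(aX);|aX|>\varepsilon]\le C_\varepsilon\Lambda(\kappa a)=o(V(a))\quad\text{uniformly in }y\in K,\tag{7}$$
where we used $V(\kappa a)\le\kappa^2V(a)$. In particular, there is $a_*>0$ such that $G_y$ is finite and continuous on $[0,a_*]$ for all $y\in K$.

For each $a>0$ we have $\inf_{y\in K}G_y(a)>0$. Indeed, for small $s>0$,
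$$G_y(a)\ge P(aX\ge s)\,\tfrac s2\,m\big((y,y+s/2)\big),$$
and the right side is positive and lower semicontinuous in $y$.

It follows that $G_y(\hat a_h(y))=h$ on $K$ for small $h$, so the canonical factors satisfy (A). It also follows that $\sup_Ka_h\to0$ for every family satisfying (A). Fix such a family.

**Step 2: a bound on the total variance.** Let $\nu=\lceil T/h\rceil\wedge\inf\{k:Y_k\notin K\}$. For small $h$ we have $G_{Y_k}(a_k)\le2h$ when $k<\nu$. Hence $Eq(Y_\nu)\le C$.

Let $\psi(0)=\psi'(0)=0$ and $\psi''=2\cdot1_{[\alpha-1,\beta+1]}$. Then $\psi\le C(1+q)$ by (3), and
$$\psi(y+s)-\psi(y)-\psi'(y)s\ge s^2\wedge1\qquad(y\in K).$$
Since the increments are centred,
$$E\sum_{k<\nu}V(a_k)\le E\psi(Y_\nu)\le C.\tag{8}$$

**Step 3: convergence of the clock.** Write $\rho_k=\rho_k'+\rho_k''$, where $\rho_k'=\rho_k1\{a_k(|\xi_k|\vee\zeta_k)\le\varepsilon\}$. On $\{k<\nu\}$, with $y=Y_k$ and $a=a_k$, formula (4) gives
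$$\begin{aligned}
E[\rho''_k\mid\mathcal G_k]&=c_\mu^{-1}\iint_{\substack{u<0<v\\ a(|u|\vee v)>\varepsilon}}\big(v\,q_y(au)+|u|\,q_y(av)\big)\,\mu(du)\mu(dv)\\
&\le E[q_y(aX);|aX|>\varepsilon]+c_\mu^{-1}E[|X|;|aX|>\varepsilon]\,G_y(a).
\end{aligned}$$
By (7), this is $o(1)(V(a_k)+h)$, with a deterministic $o(1)$. Thus (8) gives $E\sum_{k<\nu}\rho_k''\to0$.

By (4)–(6), on $\{k<\nu\}$ we also have $E[(\rho_k')^2\mid\mathcal G_k]\le8\varepsilon\,m(K')\,h$. Apply Doob's inequality to the martingale with increments $1_{\{k<\nu\}}(\rho_k'-E[\rho_k'\mid\mathcal G_k])$. Together with (6) and (A), it shows that
$$D:=\max_{k\le\nu}|\tau_k-kh|$$
satisfies $\limsup_{h\to0}ED\le C\sqrt\varepsilon$, with $C$ independent of $\varepsilon$. Hence $ED\to0$.

**Step 4: removing the localization.** Let $\delta>0$, and let $H$ be the hitting time of $\{\alpha,\beta\}$. We can choose $K$ so that, with probability at least $1-\delta$, either $H>T+2$ or $M$ oscillates by at most $\delta$ on $[H,\infty)$. At an infinite endpoint this follows from continuity of paths. If $r$ is finite, then $r-M$ is a nonnegative supermartingale. After $M$ hits $\beta$, it therefore exceeds $\delta$ with probability at most $(r-\beta)/\delta$. The same argument applies at $l$.

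Work on this event intersected with $\{D\le1\}$. Let $w$ be the modulus of continuity of $M$ on $[0,T+2]$. For $k\le\nu$ we have $|Y_k-M_{kh}|\le w(D)$. For $\nu<k\le\lceil T/h\rceil$ we have $H\le\tau_\nu\le kh+D\le T+2$ and $\tau_k\ge H$, so
$$|Y_k-M_{kh}|\le|M_{\tau_k}-M_{kh\vee H}|+|M_{kh\vee H}-M_{kh}|\le\delta+w(D).$$
Interpolation adds at most $w(h)$. Thus $\sup_{t\le T}|Y^h_t-M_t|\to0$ in probability.

### 4.2 Necessity of (L)

Suppose that $Y^h\Rightarrow M$, and that the factors are canonical or satisfy (A). Choose $d>0$ with $[-2d,2d]\subset I$, and put $K=[-d,d]$. In both cases $G_y(a_h(y))\le(1+o(1))h$ uniformly on $K$.

Let $\nu=N\wedge\inf\{k:|Y_k|\ge d\}$ and $S=1\wedge\inf\{t:|M_t|\ge d\}$. The diffusion immediately crosses an interior level after hitting it. The continuous mapping theorem therefore gives $(h\nu,Y_\nu)\Rightarrow(S,M_S)$.

**Step 1: large jumps are negligible.** Define $q^{\rm in}$ on all of $\mathbb R$ by the integral formula for $q$, with $m$ replaced by $m|_K$. Put $q^{\rm out}=q-q^{\rm in}$. Both functions are nonnegative and convex, $q^{\rm in}$ is Lipschitz, and $q^{\rm out}$ vanishes exactly on $K$. We have
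$$Eq(Y_\nu)\le(1+o(1))E[h\nu]\longrightarrow ES=Eq^{\rm in}(M_S).$$
Fatou's lemma gives $\liminf Eq^{\rm in}(Y_\nu)\ge Eq^{\rm in}(M_S)$. Hence $Eq^{\rm out}(Y_\nu)\to0$.

Put $B_k=E[q^{\rm out}(Y_{k+1})\mid Y_k]$. Then $E\sum_{k<\nu}B_k=Eq^{\rm out}(Y_\nu)\to0$. Also $B_k\le G_{Y_k}(a_k)\le2h$ for $k<\nu$, by Jensen's inequality for $q^{\rm in}$.

By convexity, $q\le Cq^{\rm out}$ on $\{|x|\ge2d\}$. Let $\kappa=2\vee4d$. For $y\in K$ and $|s|>\kappa$, the point $y+s$ has the sign of $s$ and $|y+s|\ge|s|/2$. So $q(s/\kappa)\le q(y+s)\le Cq^{\rm out}(y+s)$. With $b_k=a_k/\kappa$ we obtain $\Lambda(b_k)\le CB_k$, and therefore
$$\Lambda(b_k)\le C_0h\quad(k<\nu),\qquad E\sum_{k<\nu}\Lambda(b_k)\to0.\tag{9}$$

**Step 2: failure of (L) would freeze the limit.** Suppose that $\Lambda(s_j)\ge\delta V(s_j)$ for some $\delta>0$ and $s_j\downarrow0$. Fix $A\ge1$. For large $j$, write $s=s_j$ and choose $h=1/N_j$ with $AV(s)\le h\le2AV(s)$.

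The function $\Lambda(a)/a$ is nondecreasing, and $V(a)/a^2$ is nonincreasing. Let $k<\nu$. If $b_k\le s$, then $V(b_k)\le h/A$. If $b_k>s$, then
$$C_0h\ge\Lambda(b_k)\ge(b_k/s)\,\delta V(s).$$
In that case $b_k/s\le2AC_0/\delta$, and so
$$V(b_k)\le(b_k/s)^2V(s)\le2AC_0\delta^{-2}\Lambda(b_k).$$
By (9), along this sequence, $\limsup_jE\sum_{k<\nu}V(b_k)\le1/A$.

Take a smooth, compactly supported $\psi$ equal to $x^2$ on $K$. Its first-order Taylor remainder for an increment $u$ is at most $C(u^2\wedge|u|)$. By (3),
$$EM_S^2=\lim_jE\psi(Y_\nu)\le C\limsup_jE\sum_{k<\nu}\big(V(b_k)+\Lambda(b_k)\big)\le C/A,$$
with $C$ independent of $A$. Thus $M_S=0$ almost surely. This contradicts $Eq(M_S)=ES>0$. ∎

### 4.3 Proof of Corollary 2

(a) Here $\Lambda(a)=0$ for small $a$.

(b) Comparing Gaussian densities on $\{|x|>1\}$ gives, for $a<a_*$,
$$\Lambda(a)\le(a_*/a)\,e^{-(a^{-2}-a_*^{-2})/2}\Lambda(a_*),$$
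while $V(a)\sim a^2$. So (L) holds if $Eq(a_*X)<\infty$ for some $a_*>0$. Otherwise $\Lambda\equiv\infty$ on $(0,\infty)$ and $\hat a_h(0)=0$.

(c) For small $a$, $\Lambda(a)\le Ca^2E[X^2;|X|>1/a]=o(a^2)$, while $V(a)\sim a^2EX^2$.

(d) Put $U(t)=E[X^2;|X|\le t]$, so that $V(1/t)=t^{-2}U(t)+P(|X|>t)$. By (3), (L) implies $t^2P(|X|>t)=o(U(t))$. This is the classical criterion for attraction to the normal law. That criterion in turn implies $tE[|X|;|X|>t]=o(U(t))$; see [11, VIII.9 and XVII.5]. This gives (L) when $q(x)\le m(\mathbb R)|x|$. ∎

## 5. Preparations for Theorem 3

We first check that the canonical factors satisfy (A$_\lambda$) under (M). If $G_y$ is finite somewhere beyond $\hat a_h(y)$, continuity gives $G_y(\hat a_h(y))=h$. This always happens under (M2). Under (M1) it can fail only if an extreme point of the support of $y+\hat a_h(y)X$ is an endpoint of $I$. That point has positive probability.

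From now on, assume (C), (A$_\lambda$) and (M), and let $h$ be small. Constants do not depend on $h$.

**Lemma 4.** *The embedding can be modified, keeping $Y_k=M_{\tau_k}$, so that for all $k$ and all $p<\infty$,*
$$|E[\rho_k\mid\mathcal G_k]-h|\le Ch^{1+\lambda},\qquad\|\rho_k\|_p\le C_ph.\tag{10}$$
*Moreover, $a_h(y)\le C\sqrt h\,(1+|y|)$. Both $\max_{k\le2T/h}|Y_k|$ and $\sup_{t\le3T}|M_t|$ are bounded in every $L^p$.*

*Proof.* Let $y\in I$ and $a=a_h(y)$, so that $G_y(a)\le2h$.

Under (M1), let $u_0<0<v_0$ be the extreme atoms, both of mass at least $w>0$. The duration of a step from $y$ is at most the exit time $H$ from $(y+au_0,y+av_0)$. By (4),
$$E_yH\le q_y(au_0)+q_y(av_0)\le2h/w.$$
The function $x\mapsto E_xH$ is concave and nonnegative on this interval, and $y$ divides the interval in a fixed ratio. Hence $\sup_xE_xH\le Ch$, and (5) gives the moment bound.

Under (M2), $G_y(a)\ge c'a^2$, so $a^2\le Ch$. By (4) and (5), $E\rho_k^p\le C_ph^pE(\zeta_k-\xi_k)^{2p}$, and the last expectation is finite.

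To correct the mean at the boundary we use the waiting device of [1]. If only the second alternative of (A$_\lambda$) holds at $y$, then we are in case (M1), and the step ends at an endpoint with probability $\pi\ge w$. On that event, prolong the step by $(h-G_y(a))/\pi\le h/w$. If $Y_k$ is already an endpoint, set $\rho_k=h$. Since $M$ is absorbed, the walk is unchanged. This proves (10).

Next choose $s_0\in(0,1]$ with $P(X\ge s_0)>0$. By (C),
$$2h\ge P(X\ge s_0)\,q_y(as_0)\ge c'a^2/(1+y^2+a^2),$$
which gives the bound on $a_h$. The binomial formula and $EX=0$ now give $EY_{k+1}^{2p}\le(1+C_ph)EY_k^{2p}+C_ph$ for integers $p\ge1$. Iteration and Doob's inequality bound the maximum of the walk. The bound for $M$ follows from the Burkholder–Davis–Gundy and Gronwall inequalities. ∎

**Parameters.** Put $\lambda_0=\min(1/3,\lambda)$, fix $0<\varepsilon<\lambda_0$, and set
$$R=h^{-\varepsilon},\qquad L=\log(1/h),\qquad\theta=Rh^{\lambda_0},\qquad b=\lceil h^{-2/3}\rceil.$$
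For small $h$ we have $\theta\le1/2$. Let $n$ be the power of $2$ with $T\le nh<2T$. Put $\tau_j=jh$ for $j<0$.

**Localization.** Let $J=(\alpha,\beta)$, where
$$\begin{aligned}\beta&=\sup\{x\in(0,r\wedge R):m((0,x))\le h^{-4}\},\\ \alpha&=\inf\{x\in(l\vee(-R),0):m((x,0])\le h^{-4}\}.\end{aligned}$$
Then $J\subset[-R,R]$ and $m(J)\le2h^{-4}$. Let $H$ be the exit time from $J$, and put $\bar M_t=M_{t\wedge H}$. Note that $d\langle\bar M\rangle_t\le CR^2dt$.

**Lemma 5.** *There is an event $\Omega_h$ with $P(\Omega_h^c)\le Ch^3$ on which:*

* **(E1)** $\sup_{t\le3T}|M_t-\bar M_t|\le h$;
* **(E2)** $|\bar M_t-\bar M_s|\le R^3\sqrt\delta$ *whenever $s,t\le3T$ and $\delta\ge h\vee|t-s|$;*
* **(E3)** $|\tau_k-\tau_j-(k-j)h|\le\theta bh$ *whenever $j\le k\le n$ and $k-j\le2b$.*

*Proof.* (E1) If $\beta=R$, then $M$ reaches $\beta$ by time $3T$ with probability at most $C_pR^{-p}$, for every $p$.

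If $\beta<R$, then either $\beta=r$ or $m((0,\beta])\ge h^{-4}$. In both cases $(x-\beta)^+\le h^4q(x)$ for all $x$. The process $Q_t=(M_t-\beta)1\{H\le t,\,M_H=\beta\}$ is a centred martingale, so
$$E|Q_{3T}|=2EQ_{3T}^+\le2h^4Eq(M_{3T})\le6Th^4.$$
Doob's inequality gives $P(\sup_{t\le3T}|Q_t|>h)\le6Th^3$. The endpoint $\alpha$ is treated in the same way.

(E2) We have $\|\bar M_t-\bar M_s\|_p\le C_pR|t-s|^{1/2}$. By Kolmogorov's criterion, the $(1/2-\varepsilon)$-Hölder seminorm of $\bar M$ on $[0,3T]$ has $L^p$ norm at most $C_pR$. It is therefore at most $R^2$ outside an event of probability $C_pR^{-p}$. Now use $\delta^{-\varepsilon}\le R$.

(E3) It suffices to consider $j\ge0$. By (10) and Burkholder's inequality,
$$\|\tau_k-\tau_j-(k-j)h\|_p\le C_p(h\sqrt b+bh^{1+\lambda})\le C_p\,\theta bh/R.$$
A union bound gives a failure probability of at most $C_pn^2R^{-p}$.

Taking $p$ large completes the proof. ∎

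On $\Omega_h$ we have $\tau_n\le nh+\lceil n/b\rceil\theta bh\le3T$. Use (E1) on $\Omega_h$, and Cauchy–Schwarz with Lemma 4 on its complement. This gives
$$E\max_{k\le n}|Y_k-\bar M_{\tau_k}|+E\sup_{t\le3T}|M_t-\bar M_t|\le Ch.\tag{11}$$

## 6. Regularity in time of the semigroup

Let $P_t$ be the transition semigroup of $\bar M$ on $\bar J$. We use the Hellinger distance
$$d_H(\pi,\pi')^2=\int(\sqrt{d\pi}-\sqrt{d\pi'})^2.$$
It is a metric, and it is the supremum of its values over finite partitions. Its square is jointly convex. Also $|\int\Phi\,d(\pi-\pi')|\le2\|\Phi\|_\infty d_H(\pi,\pi')$.

**Lemma 6.** *Let $x,y\in\bar J$.*

(a) *If $f$ is $1$-Lipschitz and $t>0$, then $g_t=\partial_tP_tf$ satisfies*
$$|g_t(x)-g_t(y)|\le CL\,\frac{|x-y|+h}{t},\qquad|g_t(x)|\le\frac{CLR}{t}.$$

(b) *If $t\ge h$ and $|s-t|\le t/2$, then*
$$d_H\big(P_s(x,\cdot),P_t(x,\cdot)\big)\le CL^{3/2}\,\frac{|s-t|}{t}.$$

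The proof interpolates in complex time, in the spirit of Stein [12]. Part (b) also uses Glaeser's inequality for nonnegative functions [13].

*Proof.* **An interpolation estimate.** Let $\phi$ be analytic on $\{\operatorname{Re}z>0\}$. Suppose that $|\phi|\le B$ there, and that $|\phi|\le A\le B$ on $(0,\infty)$. The three-lines theorem, applied to $\phi(e^w)$, gives
$$|\phi(z)|\le A(B/A)^{2|\arg z|/\pi}.$$
Thus $|\phi|\le eA$ on the disc with centre $t>0$ and radius $t/(2+\log(B/A))$. Cauchy's estimate yields
$$|\phi^{(k)}(t)|\le e\,k!\,A\,\big(2+\log(B/A)\big)^kt^{-k}.\tag{12}$$

**The spectral expansion.** Since $J$ is bounded and $m(J)<\infty$, the killed diffusion has the classical eigenfunction expansion [8, §4.11]. There is an orthonormal basis $(e_j)$ of $L^2(J,m)$ with $e_j\in H_0^1(J)$, $-e_j''=\omega_je_j\,m$ and $\omega_j>0$. For bounded Borel $f$,
$$P_tf=f^{\rm aff}+\sum_je^{-\omega_jt}c_je_j,\qquad c_j=\int_J(f-f^{\rm aff})e_j\,dm,\tag{13}$$
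where $f^{\rm aff}$ is affine and agrees with $f$ at $\alpha$ and $\beta$.

The functions $e_j/\sqrt{\omega_j}$ are orthonormal for the inner product $\int u'v'\,dx$ on $H^1_0(J)$. Evaluation at a point has squared norm at most $|J|$ on this space. Bessel's inequality therefore gives $\sum_je_j(x)^2/\omega_j\le|J|$. Hence (13) extends analytically to $\operatorname{Re}z>0$, and
$$|P_zf(x)-f^{\rm aff}(x)|^2\le|J|\sum_j\omega_je^{-2\omega_j\operatorname{Re}z}c_j^2.\tag{14}$$

**Proof of (a).** Bessel's inequality gives $\sum_j\omega_jc_j^2\le\int_J|(f-f^{\rm aff})'|^2dx\le4|J|$. By (14), the function $\phi(z)=P_zf(x)-P_zf(y)$ is bounded by $CR$.

For real $t$, run independent copies of $\bar M$ from $x$ and $y$, and join them when they meet. The copies remain ordered and are bounded martingales, so their expected distance remains $|x-y|$. Thus $|\phi(t)|\le|x-y|$.

Now (12), with $A=|x-y|+h$, gives the first bound. The second follows because $g_t(\alpha)=0$.

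**Proof of (b).** Let $|f|\le1$. Then $\sum_jc_j^2\le8h^{-4}$, so (14) gives $|P_zf(x)|\le Ch^{-3}$ for $\operatorname{Re}z\ge h/8$. Applying (12) to $z\mapsto P_{z+h/8}f(x)$ with $A=1$, we get
$$|\partial_t^kP_tf(x)|\le C(L/t)^k\qquad(t\ge h/4,\ k\le3).$$

Let $(A_i)$ be a finite Borel partition of $\bar J$, and put $\phi_i(t)=P_t(x,A_i)$. Choosing $f=\sum_i\pm1_{A_i}$ gives $\sum_i|\phi_i^{(k)}(t)|\le C(L/t)^k$.

For $t\ge h/2$, put $D_i=\sup_{|u-t|\le t/2}|\phi_i''(u)|$. Then
$$\sum_iD_i\le\sum_i|\phi_i''(t)|+\int_{t/2}^{3t/2}\sum_i|\phi_i'''(u)|\,du\le CL^3/t^2.$$
Since $\phi_i(t\pm u)\ge0$, Taylor's formula gives, for $\delta>0$ and $0<u\le t/2$,
$$|\phi_i'(t)|\le\frac{\phi_i(t)+\delta}{u}+\frac{D_iu}{2}.$$
Take $u=\min\{t/2,\sqrt{2(\phi_i(t)+\delta)/D_i}\}$. This yields
$$\frac{\phi_i'(t)^2}{\phi_i(t)+\delta}\le2D_i+\frac{16(\phi_i(t)+\delta)}{t^2}.$$
So for small $\delta$, the curve $t\mapsto(\sqrt{\phi_i(t)+\delta})_i$ has Euclidean speed at most $CL^{3/2}/t$ on $[h/2,\infty)$. Integrate between $s$ and $t$, let $\delta\downarrow0$, and take the supremum over partitions. ∎

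## 7. Proof of Theorem 3

By Kantorovich–Rubinstein duality, it suffices to bound differences of expectations uniformly over $1$-Lipschitz test functions. Since $\varepsilon$ is arbitrarily small, fixed powers of $R$ and $L$ are harmless.

### 7.1 Fixed times

We use a Lindeberg-type telescoping sum. Let $f$ be $1$-Lipschitz and fix $k_0\le n$. For $0\le k\le k_0$, put $s_k=(k_0-k+1)h$ and $f_k=P_{s_k}f$.

Let $k<k_0$ and $g=g_{s_{k+1}}$. By (13), $P_uf_{k+1}-f_{k+1}=\int_0^uP_vg\,dv$. Hence $f_{k+1}(\bar M_t)-\int_0^tg(\bar M_u)\,du$ is a martingale. Since $f_k=P_hf_{k+1}$, the strong Markov property and optional stopping give
$$\begin{aligned}
Ef_{k+1}(\bar M_{\tau_{k+1}})-Ef_k(\bar M_{\tau_k})
&=Ef_{k+1}(\bar M_{\tau_k+\rho_k})-Ef_{k+1}(\bar M_{\tau_k+h})\\
&=E\big[(\rho_k-h)g(\bar M_{\tau_k})\big]+E\int_h^{\rho_k}\big(g(\bar M_{\tau_k+u})-g(\bar M_{\tau_k})\big)\,du.
\end{aligned}$$
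By (10) and Lemma 6(a), the first term is at most $CLRh^{1+\lambda}/s_{k+1}$ in absolute value.

For the second term, Doob's inequality gives
$$E\sup_{u\le\rho_k+h}|\bar M_{\tau_k+u}-\bar M_{\tau_k}|^2\le CR^2E(\rho_k+h)\le CR^2h.$$
By Lemma 6(a), Cauchy–Schwarz and (10), that term is at most $CLRh^{3/2}/s_{k+1}$ in absolute value.

Sum over $k<k_0$, using $\sum_k1/s_{k+1}\le CL/h$ and $\|P_hf-f\|_\infty\le CR\sqrt h$. We obtain
$$|Ef(\bar M_{\tau_{k_0}})-Ef(\bar M_{k_0h})|\le CRL^2(h^{1/2}+h^\lambda).$$
By (11), the same bound holds for $|Ef(Y_{k_0})-Ef(M_{k_0h})|$. Passing from $k_0h$ to any $t\le T$ with $\lfloor t/h\rfloor=k_0$ costs at most $C\sqrt h$, by Lemma 4. This proves (1).

### 7.2 Paths

**Step 1: a predictable clock.** Put $\Delta_k=(\tau_{k-b}-\tau_{k-2b})/b$. Define $\gamma_0=0$ and
$$\gamma_{k+1}-\gamma_k=\begin{cases}\Delta_k&\text{if }\tau_{k-b}\le\gamma_k\text{ and }|\Delta_k-h|\le\theta h,\\ h&\text{otherwise.}\end{cases}$$
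On $\{\tau_{k-b}\le\gamma_k\}$, the value $\Delta_k$ is known at time $\gamma_k$. By induction, each $\gamma_k$ is a stopping time, and
$$\gamma_{k+1}-\gamma_k\ \text{is }\mathcal F_{\gamma_k}\text{-measurable},\qquad|\gamma_{k+1}-\gamma_k-h|\le\theta h.\tag{15}$$
In particular $\gamma_n\le3T$.

We claim that on $\Omega_h$, for $0\le k\le n$,
$$\gamma_k=\frac1b\sum_{i=b+1}^{2b}(\tau_{k-i}+ih),\qquad|\gamma_k-\tau_k|\le\theta bh.\tag{16}$$
The inequality follows from the identity and (E3). The identity holds for $k=0$. Suppose it holds for some $k<n$. Then (E3) and $\theta\le1/2$ give
$$\tau_{k-b}\le\tau_k-(1-\theta)bh\le\gamma_k,\qquad|\Delta_k-h|\le\theta h.$$
So $\gamma_{k+1}=\gamma_k+\Delta_k$, which is the identity for $k+1$.

Put $Z_k=\bar M_{\gamma_k}$ and $Z_k'=\bar M_{kh}$. We have $\theta b\ge1$ and $bh\le2h^{1/3}\le2\theta$. Therefore (16) and (E2) give
$$E\max_{k\le n}|\bar M_{\tau_k}-Z_k|\le R^3\sqrt{\theta bh}+CRh^3\le CR^3\theta.\tag{17}$$

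**Step 2: comparing the laws on a grid.** Let $1\le j\le n$, and let $\mathcal H$ be a $\sigma$-field with $\sigma(Z_k)\subset\mathcal H\subset\mathcal F_{\gamma_k}$. Define random probability measures
$$\pi_i=E\big[P_{(j-i)h}(Z_{k+i},\cdot)\mid\mathcal H\big],\qquad0\le i\le j.$$
Then $\pi_0=P_{jh}(Z_k,\cdot)$, and $\pi_j$ is the conditional law of $Z_{k+j}$ given $\mathcal H$. By the strong Markov property and the measurability in (15),
$$\pi_{i+1}=E\big[P_{(j-i-1)h+\gamma_{k+i+1}-\gamma_{k+i}}(Z_{k+i},\cdot)\mid\mathcal H\big].$$
The time parameter here differs from $(j-i)h$ by at most $\theta h$. Lemma 6(b) and joint convexity give $d_H(\pi_i,\pi_{i+1})\le CL^{3/2}\theta/(j-i)$. Summing over $i<j$,
$$d_H\big(\operatorname{Law}(Z_{k+j}\mid\mathcal H),\,P_{jh}(Z_k,\cdot)\big)\le\chi:=CL^{5/2}\theta\quad\text{a.s.}$$

Now let $j$ divide $n$, and consider the vectors $(Z_{ij})_{0\le i\le n/j}$ and $(Z'_{ij})_{0\le i\le n/j}$. Given the same history, their next coordinates have laws within Hellinger distance $\chi$. Integrate out the coordinates from last to first. The affinity $1-d_H^2/2$ of the two joint laws is then at least $(1-\chi^2/2)^{n/j}$. Hence
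$$d_H\big(\operatorname{Law}(Z_{ij})_i,\operatorname{Law}(Z'_{ij})_i\big)\le CL^{5/2}\theta\sqrt{n/j}.\tag{18}$$

**Step 3: summing over dyadic grids.** This step is a multiscale transport bound of the kind used by Dudley [14]. Let $F$ be $1$-Lipschitz on $C[0,T]$, and let $z=(z_0,\dots,z_n)$ with $z_0=0$. For $j=1,2,4,\dots,n$, let $\Pi_jz$ be the piecewise linear path through the points $(ijh,z_{ij})$, restricted to $[0,T]$. Put $\Pi_{2n}z=0$. Then
$$F(\Pi_1z)=F(0)+\sum_{j=1,2,4,\dots,n}\Phi_j(z),\qquad\Phi_j(z)=F(\Pi_jz)-F(\Pi_{2j}z).$$
The function $\Phi_j$ depends only on $(z_{ij})_i$, and
$$|\Phi_j(z)|\le\max_i|z_{(i+1)j}-z_{ij}|.$$
Thus $|\Phi_j(Z)|$ and $|\Phi_j(Z')|$ are always at most $2R$. On $\Omega_h$, by (15) and (E2), they are at most $r_j=2R^3\sqrt{jh}$. Truncate $\Phi_j$ at $\pm r_j$ and apply (18):
$$|E\Phi_j(Z)-E\Phi_j(Z')|\le Cr_jL^{5/2}\theta\sqrt{n/j}+CRh^3\le CR^3L^{5/2}\theta.$$
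There are $O(L)$ dyadic scales, so
$$|EF(\Pi_1Z)-EF(\Pi_1Z')|\le CR^3L^{7/2}\theta.$$

By (11) and (17), $E\|Y^h-\Pi_1Z\|_\infty\le CR^3\theta$. By (11) and (E2), $E\|M-\Pi_1Z'\|_\infty\le CR^3\sqrt h$. Altogether,
$$|EF(Y^h)-EF(M)|\le CR^4L^{7/2}h^{\lambda_0}.$$
This proves (2). ∎

## 8. Sharpness and higher Wasserstein distances

**Sharpness.** Let $M$ be Brownian motion, and use coin tossing.

For $a_h=\sqrt h$, the variable $Y^h_1$ lies in $\sqrt h\,\mathbb Z$, whereas $E\operatorname{dist}(M_1,\sqrt h\,\mathbb Z)\sim\sqrt h/4$. So no exponent above $1/2$ is possible in (1).

For $\lambda<1/2$, take $a_h=\sqrt{h(1+h^\lambda)}$, which satisfies (A$_\lambda$). Then
$$E|Y_1^h|=\sqrt{1+h^\lambda}\,\big(E|M_1|+O(\sqrt h)\big),$$
so the distance at time $1$ is at least $ch^\lambda$. Thus the exponent $\min(1/2,\lambda)$ in (1) is optimal. The path distance dominates the marginal distance, so the exponent in (2) is optimal for $\lambda\le1/3$.

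**All $\mathcal W_p$ at fixed times.** Consider coin tossing under (C) and (A$_\lambda$) with $\lambda\ge1/2$. Theorem 1.4 of [3] gives $\mathcal W_{p'}(\operatorname{Law}Y_T^h,\operatorname{Law}M_T)\le C_{p'}h^{1/4}$ for every finite $p'$. On the real line, the monotone coupling is optimal for all orders simultaneously. Interpolating with (1) by Hölder's inequality, with $p'$ large, gives
$$\mathcal W_p\big(\operatorname{Law}Y^h_T,\operatorname{Law}M_T\big)\le C\,h^{\frac14+\frac1{4p}-\varepsilon}\qquad(1\le p<\infty).$$
So the fixed-time exponent $1/4$ is improved for every finite $p$.
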